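\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Q{\mathbb{Q}}
\def\CP{\mathbb{C}P}
\def\mc{\mathcal}
\def\ve{\varepsilon}
\def\om{\omega}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{Sharp vanishing for the cohomology of the Kri\v{z} model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every smooth projective variety $X$ we find optimal left, top and right sides for the region containing the bigraded cohomology of the configuration spaces $F(X,n)$. The top side, and in some cases the left side, is computed as an $\mc{S}_n$-module. The right side comes from an $\mc{S}_n$-invariant acyclic ideal of the Kri\v{z} model.
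\end{abstract}
\maketitle

\section{Introduction}

Let $F(X,n)\subset X^n$ be the space of $n$-tuples of pairwise distinct points of $X$. Throughout, $X$ is a connected smooth complex projective variety of dimension $m\geq1$, with cohomology algebra $A=H^*(X;\Q)$, Betti numbers $\beta_i$ and fundamental class $w\in A^{2m}$. The pullback of $a\in A$ from the $i$-th factor of $X^n$ is written $a^{(i)}$, and $\Delta_{ij}$ is the class of the diagonal $x_i=x_j$.

The Kri\v{z} model $E(n)=E(X,n)$ is the graded commutative $A^{\otimes n}$-algebra with generators $G_{ij}=G_{ji}$ ($i\neq j$) of degree $2m-1$, and with relations and differential
$$(a^{(i)}-a^{(j)})G_{ij}=0,\quad G_{ij}G_{jk}+G_{jk}G_{ki}+G_{ki}G_{ij}=0,\quad dG_{ij}=\Delta_{ij}.$$
It computes $H^*(F(X,n);\Q)$ with its $\mc{S}_n$-action, see \cite{K}, \cite{T}. Let $E^{p,q}(n)$ be spanned by the products of $q$ generators $G_{ij}$ and a coefficient of degree $p$. Its total degree is $p+q(2m-1)$, the differential maps it to $E^{p+2m,q-1}(n)$, and the cohomology at this place is denoted by $H^{p,q}(n)$. The model occupies the trapezoid $0\leq q\leq n-1$, $0\leq p\leq 2m(n-q)$.

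Ashraf, Azam and Berceanu \cite{AAB} computed the characters of the modules $E^{p,q}(n)$. They proved that for $n\geq2$ there is no cohomology on three sides of the trapezoid: on the left side $p=0$, $q\geq1$ (unless $X=\CP^1$), on the top side, and on the right side \cite[Propositions 1.2--1.4]{AAB}. They also constructed an invariant acyclic subcomplex and found the bigraded Betti numbers of $F(\CP^1,n)$. We move each of the three sides inwards as far as it can go (the thick lines in the diagram).

\begin{center}
\begin{picture}(310,95)(-15,-12)
\put(0,0){\vector(1,0){295}} \put(0,0){\vector(0,1){78}}
\put(0,60){\line(1,0){40}} \put(40,60){\line(4,-1){240}}
\put(292,-10){$p$} \put(4,74){$q$}
\put(-26,58){\scriptsize$n-1$} \put(-26,48){\scriptsize$n-2$}
\put(-9,8){\scriptsize$1$} \put(31,-10){\scriptsize$p(X)$}
\put(264,-10){\scriptsize$2mn$} \put(70,20){$H^{p,q}(n)$}
\thicklines
\put(40,10){\line(0,1){40}} \put(40,50){\line(1,0){30}}
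\put(70,50){\line(3,-1){150}} \put(0,0){\line(1,0){220}}
\end{picture}
\end{center}

Our main result, proved in Sections \ref{sec4} and \ref{sec5}, replaces the left side by a band whose exact width is determined for every $X$. Let $\Der^k(A)$ be the space of derivations of degree $k$ of the graded algebra $A$.

\begin{theorem}\label{thmA}
Put
$$p(X)=\begin{cases}2m-2&\text{if }A\cong H^*(\CP^m;\Q),\\ 2m-1&\text{if }\Der^{-1}(A)\neq0,\\ 2m&\text{otherwise.}\end{cases}$$

a) For all $n$, all $q\geq1$ and all $p<p(X)$ the differential is injective:
$$d:E^{p,q}(n)\rightarrowtail E^{p+2m,q-1}(n).$$

b) $H^{p(X),q}(n)\neq0$ for $1\leq q\leq n-3$ in the first case, and for $1\leq q\leq n-2$ in the other two cases.
\end{theorem}

Thus the exception $\CP^1$ of \cite{AAB} is the first member of the family $\CP^m$. The second case occurs, for instance, when $X$ has an elliptic curve as a factor. It forces $\beta_1\neq0$ and $\chi(X)=0$ (Lemma \ref{blanchard}).

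By general position, $H^k(X^n)\to H^k(F(X,n))$ is onto for $k\leq 2m-2$. The theorem at least doubles this range.

\begin{cor}\label{cor}
The map $H^k(X^n;\Q)\to H^k(F(X,n);\Q)$ is onto for $k\leq p(X)+2m-2$. If $n\geq4$, it is not onto in the next degree. In this range the Betti numbers of $F(X,n)$ are the coefficients of $P(t)^n-\binom n2t^{2m}P(t)^{n-1}$, where $P$ is the Poincar\'e polynomial of $X$.
\end{cor}

One sequence of representations appears on the new sides. For $r\geq3$ let $W_r$ be the $\mc{S}_r$-module $H^{0,r-3}(r)$ of the projective line. It has dimension $(r-2)!$ by \cite[Theorem 1.5]{AAB}, and up to a sign twist it is the Whitehouse module \cite{RW}. Its character is recalled in Example \ref{char}.

\begin{theorem}\label{thmB}
Let $q\geq1$.

a) For every $X$,
$$H^{2m-1,q}(n)\cong\Der^{-1}(A)\otimes\Ind_{\mc{S}_{q+2}\times\mc{S}_{n-q-2}}^{\mc{S}_n}W_{q+2}.$$

b) If $A\cong H^*(\CP^m;\Q)$ and $m\geq3$, then
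$$H^{2m-2,q}(n)\cong\Ind_{\mc{S}_{q+3}\times\mc{S}_{n-q-3}}^{\mc{S}_n}W_{q+3}.$$
\end{theorem}

For $\CP^2$ on the line $p=2$, and in general on the line $p=2m$, we do not determine all the modules. The closest earlier results that we know concern particular varieties. Ashraf and Berceanu \cite{AB} computed $H^*(F(\CP^m,3))$; the classes in b) need four points. For an elliptic curve, Pagaria \cite{P} computed the bigraded Betti numbers for $n\leq7$ and in low degrees. He also showed that $H^{1,q}$ has no generators on $2q+1$ points ($q>1$) or on $2q$ points ($q>2$). By a), all its generators live on $q+2$ points.

In Section \ref{sec3} we compute the new top side, using the residue maps of Section \ref{sec2}.

\begin{theorem}\label{thmC}
For every $X$, every $n\geq3$ and every $p$,
$$H^{p,n-2}(n)\cong\Der^{p-2m}(A)\otimes W_n.$$
\end{theorem}

In Getzler's description of the model by Lie algebra homology \cite{G}, this line corresponds to the second cohomology of a current algebra. Theorem \ref{thmC} is therefore a graded and equivariant relative of the results of Neeb and Wagemann \cite{NW}. Our proof is direct.

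The acyclic subcomplex of \cite{AAB} is invariant but not an ideal, while the acyclic ideal of \cite{BMP} is not invariant. In Section \ref{sec6} we obtain both properties.

\begin{theorem}\label{thmD}
Put $\rho=1$ if $\beta_1\neq0$ and $\rho=2$ otherwise, and put $p_k=k(2m-\rho)+\rho$.

a) The elements $w^{(i)}w^{(j)}$ and $w^{(i)}G_{ij}$, $i\neq j$, generate an acyclic $\mc{S}_n$-invariant differential ideal $\mc{I}(n)$. It contains the acyclic subcomplex $E_*^*(w(X,n))$ of \cite{AAB}.

b) $H^{p,n-k}(n)=0$ for $p>p_k$.

c) Let $k\geq2$. If $\beta_1\neq0$, then $H^{p_k,n-k}(n)\neq0$ for all $n\geq k$. For every $X$,
$$\dim H^{p_k,n-k}(n)\sim\frac{\beta_\rho^{\,k-1}}{(k-2)!}\,(n-2)!\,(\log n)^{k-2}\qquad(n\to\infty).$$
\end{theorem}

The mechanism behind a) has precedents: see \cite{FT} for unordered configurations, and the two-term complexes of \cite{GH} for wedges of spheres. Bounds on the total degree are given in \cite{Ka}.

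In the last section we list the nonzero components for all the curves not treated in \cite[Theorem 1.5]{AAB}.

\begin{theorem}\label{thmE}
Let $X$ be a curve of genus $g\geq1$. Then $H^{p,q}(n)\neq0$ if and only if either $q=0$ and $0\leq p\leq n+1$, or $1\leq q\leq n-2$ and $\min(g,2)\leq p\leq n-q+1$.
\end{theorem}

For curves see also \cite{P} and the recent work of Dupont and Hain \cite{DH} on the mapping class group action, with which some of our statements for $m=1$ may overlap.

In the formulae above the symmetric groups act trivially on $\Der(A)$. The second factor of $\mc{S}_r\times\mc{S}_{n-r}$ acts trivially on $W_r$, and the induced module is zero if $n<r$. The degree of $a\in A$ is $|a|$, and $\langle a,b\rangle=\int_Xab$.

\section{Residues in the forest}\label{sec2}

We allow any finite set $S$ of indices and write $E(S)$; if $S\subset S'$, then $E(S)\subset E(S')$. As in \cite{AAB}, a monomial is pictured as a forest on $S$ with a mark from $A$ on each tree. The $G_{ij}$ generate the Arnold algebra $\mc{A}(S)$, which we grade by $q$. For a partition $\pi$ of $S$, let $\mc{A}_\pi\subset\mc{A}(S)$ be spanned by the forests whose components are the blocks of $\pi$. The canonical basis (\cite{B}, \cite[Section 2]{AAB}) gives
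\begin{equation}\label{basis}
E(S)=\bigoplus_\pi\mc{A}_\pi\otimes A^{\otimes\pi},\qquad E(n+1)=(E(n)\otimes A)\oplus\bigoplus_{i=1}^nG_{i,n+1}E(n).
\end{equation}

Let $S/ij$ be obtained by identifying $i$ and $j$; we call this a \emph{contraction}. The \emph{residue} $\Res_{ij}:E(S)\to E(S/ij)$ is defined by $\Res_{ij}(u+G_{ij}v)=\bar v$. Here $u,v$ are polynomials not involving $G_{ij}$, and the bar identifies the indices $i$ and $j$. This map is the odd derivation $\partial/\partial G_{ij}$ followed by the algebra map which identifies $i$ with $j$ and kills $G_{ij}$. Both the algebra map and the composite kill the defining relations, so $\Res_{ij}$ is well defined. It preserves $p$ and lowers $q$ by one. Residues along disjoint pairs anticommute.

The next lemma is the usual deletion and restriction argument.

\begin{lem}\label{res}
a) For $q\geq1$, an element of $E^{p,q}(S)$ is zero if all its residues are zero. It is a cocycle if and only if all its $(q-1)$-fold residues are cocycles.

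b) There is an exact sequence
$$H^{*,q}(n)^{\oplus n}\xrightarrow{\delta}H^{*,q}(n)\otimes A\to H^{*,q}(n+1)\xrightarrow{(\Res_{i,n+1})}H^{*,q-1}(n)^{\oplus n}\xrightarrow{\delta}\cdots$$
where $\delta(c_1,\dots,c_n)=\sum\Delta_{i,n+1}c_i$. The kernel of $\delta$ is given by the equations $\sum a^{(i)}c_i=0$, $a\in A$.
\end{lem}

\begin{proof}
From $d(u+G_{ij}v)=du+\Delta_{ij}v-G_{ij}dv$ we get $\Res_{ij}d=-d\Res_{ij}$. The maps $\Res_{i,n+1}$ are the projections onto the last $n$ summands in \eqref{basis}, so their common kernel is $E(n)\otimes A$. This gives the exact sequence and, by induction on $n$, the first claim of a). The second claim is the first one applied repeatedly to the differential of the element. For $\ker\delta$, expand the diagonal class in dual bases of $A$.
\end{proof}

A sequence $\tau$ of contractions of $S$ ends with the set of blocks of a partition $\pi$ and defines $\Res_\tau:E(S)\to E(\pi)$. On $\mc{A}_\pi$ this map is a linear form $\eta\mapsto\langle\tau,\eta\rangle$. By Lemma \ref{res} a), these forms span the dual of $\mc{A}_\pi$.

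\begin{lem}\label{univ}
Every linear relation among the forms $\langle\tau,\cdot\rangle$ on $\mc{A}_\pi$ also holds among the maps $\Res_\tau:E(S)\to E(\pi)$.
\end{lem}

\begin{proof}
Write a monomial as $\eta v$, where $\eta$ collects the $G_{ij}$ with $i,j$ in the same block. Then $\Res_\tau(\eta v)=\langle\tau,\eta\rangle\bar v$ if $\eta\in\mc{A}_\pi$, and the residue is zero otherwise. The element $\bar v$ does not depend on $\tau$.
\end{proof}

\begin{example}\label{W}
For $\CP^1$ we find $W_3=\Q$ and
$$W_4=\Big\{\sum_{i<j}\gamma_{ij}G_{ij}\ \Big|\ \sum_{j\neq i}\gamma_{ij}=0\text{ for all }i\Big\}.$$
These equations imply $\gamma_{ij}=\gamma_{kl}$ for $\{i,j,k,l\}=\{1,2,3,4\}$. By Lemma \ref{res}, an element of $\mc{A}^{n-3}(n)$, $n\geq4$, belongs to $W_n$ if and only if all its $(n-4)$-fold residues belong to $W_4$.
\end{example}

\section{The $\mc{S}_n$-module $H^{*,n-2}(n)$}\label{sec3}

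\begin{proof}[Proof of Theorem \ref{thmC}]
Put $T_n=H^{*,n-2}(n)$. For $n\geq2$ we have $H^{*,n-1}(n)=0$ by \cite[Proposition 1.3]{AAB}, so the residues give an isomorphism
\begin{equation}\label{top}
T_{n+1}\cong\Big\{(c_i)\in T_n^{\oplus n}\ \Big|\ \sum a^{(i)}c_i=0\text{ for all }a\in A\Big\}.
\end{equation}

Let $K$ be the kernel of the product $A\otimes A\to A$. It is generated by the elements $a^{(1)}-a^{(2)}$. By Poincar\'e duality $T_2=(A\otimes A)/(\Delta_{12})$ is the dual $K^*$. By \eqref{top}, $T_3$ consists of the pairs $(c,-c)$ with $c\in K^*$ and $Kc=0$. Since $K/K^2$ is the module of K\"ahler differentials and $A^*\cong A$,
$$T_3\cong(K/K^2)^*\cong\operatorname{Hom}_A(K/K^2,A)=\Der(A).$$
A derivation $D$ of degree $k$ corresponds to the form $b\otimes a\mapsto\pm\langle b,Da\rangle$ on $K$, hence to a class with $p=2m+k$.

The flip acts on $K/K^2$ by $-1$, and the transposition $(12)$ also exchanges the entries of $(c,-c)$. So $(12)$, and therefore all of $\mc{S}_3$, acts trivially on $T_3$. The elements $a^{(1)}-a^{(2)}$ annihilate $T_3$, and by symmetry so do all $a^{(i)}-a^{(j)}$.

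Now let $n\geq3$. Each sequence $\tau$ of $n-3$ contractions gives a map $\Res_\tau:T_n\to T_3$, independent of the numbering of the three blocks. By \eqref{top} these maps are jointly injective. Hence all $a^{(i)}-a^{(j)}$ annihilate $T_n$, and the equations in \eqref{top} reduce to $\sum c_i=0$. It follows that $\dim T_n=(n-2)!\dim T_3$ in each degree $p$.

By Lemma \ref{univ}, for $c\in T_n$ there is a unique $\Theta(c)\in\mc{A}^{n-3}(n)\otimes T_3$ with $\langle\tau,\Theta(c)\rangle=\Res_\tau c$ for all $\tau$. The map $\Theta$ is injective and equivariant. If $\tau$ consists of $n-4$ contractions, then
$$\Res_\tau\Theta(c)=\sum_{i<j}G_{ij}\otimes\Res_{ij}\Res_\tau c.$$
This lies in $W_4\otimes T_3$: use \eqref{top} with $a=1$, taking each of the four indices as the last one. By Example \ref{W}, $\Theta$ maps $T_n$ into $W_n\otimes T_3$, and the dimensions agree.
\end{proof}

\section{Cocycles on the line $q=1$}\label{sec4}

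Fix an ample class $\om\in A^2$. We use the following consequences of the hard Lefschetz theorem. The algebra $A$ is spanned by the elements $\om^jy$ with $y$ primitive, that is, $\lambda(y):=m-|y|\geq0$ and $\om^{\lambda(y)+1}y=0$. For primitive $y\neq0$ there is a primitive $y'$ of the same degree with $\om^{\lambda(y)}yy'=w$. The Betti numbers of odd index are even, and $\beta_i\leq\beta_{i+2}$ for $i<m$. In degree zero we always take $y=1$.

Write an element of $E^{p,1}(n)$ as $c=\sum_{i<j}G_{ij}c_{ij}$, where $c_{ij}$ is a cohomology class on the diagonal $x_i=x_j$. By duality $c$ is determined by its \emph{values}
$$c_{ij}\big(z;(a_k)_{k\neq i,j}\big)=\int_{x_i=x_j}c_{ij}\,z^{(i)}\prod_{k\neq i,j}a_k^{(k)}$$
on homogeneous elements of $A$. We call $z$ the \emph{edge argument} and the $a_k$ the \emph{vertex arguments}. The equation $dc=0$ says that
\begin{equation}\label{coc}
\sum_{i<j}\pm\,c_{ij}\big(a_ia_j;(a_k)_{k\neq i,j}\big)=0\qquad\text{for all }a_1,\dots,a_n\in A.
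\end{equation}
The signs are Koszul signs, so all are $+$ when at most one $a_k$ is odd.

The \emph{codegree} of $a$ is $2m-|a|$. In a nonzero value the codegrees of the arguments add up to $p$. If $p<2m$, the product of any two of these arguments is therefore zero. For $n\geq4$, let $e_1\geq e_2\geq\dots\geq e_{n-2}$ be the codegrees of the vertex arguments of a value, and put $\sigma=e_2+\dots+e_{n-2}$. The \emph{height} of the value is the pair $(\sigma,e_1)$. Heights are ordered lexicographically.

\begin{prop}\label{lead}
Let $c\neq0$ be a cocycle in $E^{p,1}(n)$, with $p<2m$ and $n\geq4$. A nonzero value of maximal height satisfies one of the following:

(i) $p=2m-1$ and $\sigma=0<e_1$;

(ii) $A=\Q[\om]/(\om^{m+1})$, $p=e_1+e_2=2m-2$ and $\sigma=e_2=2\lfloor\frac{m-1}2\rfloor$.
\end{prop}

Maximality will reduce \eqref{coc} to an identity in three variables, valid on a truncation $U=A^{\leq M}$ with $M\geq m$. We study such identities first. For primitive $y$, let $J(y)=\lfloor(M-|y|)/2\rfloor$, so that $\om^jy\in U$ for $j\leq J(y)$, and put $J_0=J(1)$. Checking parities gives
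\begin{equation}\label{room}
J_0+J(y)\geq\lambda(y)+(M-m-1)+\lceil|y|/2\rceil,
\end{equation}
and the inequality is strict if $M$ and $|y|$ are both even.

In the next three lemmas we fix $M\geq m+1$ and $\ve\geq\max(2,2m-M)$. A \emph{form} is a bilinear form on $A\times U$ supported in total degree $2m+\ve$. We call $(M,\ve)$ \emph{exceptional} if $m$ is even, $M=m+1$ and $\ve=m$.

\begin{lem}\label{slide}
Let $\psi$ be a form such that $\psi(\om^iu,v)=\pm\psi(\om^iv,u)$ for $0\leq i\leq J_0$ and homogeneous $u,v\in U$. Then $\psi$ vanishes on all pairs $(\om^jy,\om^ky')$ with $y,y'$ primitive, except possibly on $(\om^m,\om^{m/2})$ in the exceptional case.
\end{lem}

\begin{proof}
Let $|y|\geq|y'|$ and let $N$ be an integer with $2N+|y|+|y'|=2m+\ve$. Then $N>\lambda(y)$. Put
$$h(k)=\psi(\om^{N-k}y,\om^ky'),\qquad g(j)=\psi(\om^{N-j}y',\om^jy)$$
for $0\leq k\leq\min(N,J(y'))$ and $0\leq j\leq\min(N,J(y))$. The hypothesis gives $h(k)=\pm g(j)$ whenever $0\leq N-j-k\leq J_0$.

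Suppose that $J_0+J(y)>\lambda(y)$. If $N-k>\lambda(y)$, then $h(k)=0$. Otherwise $k\geq1$, and we can write $N-k=i+j$ with $0\leq i<J_0$ and $0\leq j\leq J(y)$. Then $h(k)=\pm g(j)=\pm h(k-1)$, so $h=0$ by induction. Next, $g(j)=0$ if $N-j>\lambda(y')$. Otherwise \eqref{room} lets us write $N-j=i+k$ with $0\leq i\leq J_0$ and $0\leq k\leq J(y')$, and $g(j)=\pm h(k)=0$.

If $J_0+J(y)\leq\lambda(y)$, then \eqref{room} shows that $y=y'=1$, $M=m+1$ and $m$ is even. The number $\ve$ is then even and at least $m-1$. For degree reasons the only possible nonzero value is $\psi(\om^m,\om^{m/2})$, with $\ve=m$.
\end{proof}

\begin{lem}\label{typeb}
Let $\psi\neq0$ be a form with $\psi(u_1u_2,u_3)=\pm\psi(u_1u_3,u_2)$ on $U$. Then $(M,\ve)$ is exceptional, $A=\Q[\om]/(\om^{m+1})$, and $\psi$ is supported on $A^{2m}\times A^m$.
\end{lem}

\begin{proof}
By Lemma \ref{slide} we are in the exceptional case and $\psi(w,\om^{m/2})\neq0$. Suppose that there is a primitive $y\neq0$ of positive degree, and write $w=\om^\lambda yy'$ with $\lambda=\lambda(y)<m$. The elements $u_1=\om^{\lceil\lambda/2\rceil}y$ and $u_2=\om^{\lfloor\lambda/2\rfloor}y'$ lie in $U$, and $u_1\om^{m/2}=0$. Hence $\psi(w,\om^{m/2})=\pm\psi(u_1\om^{m/2},u_2)=0$, a contradiction.
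\end{proof}

\begin{lem}\label{typea}
If a form $\alpha$ satisfies, with Koszul signs,
$$\alpha(u_1u_2,u_3)\pm\alpha(u_1u_3,u_2)\pm\alpha(u_2u_3,u_1)=0$$
on $U$, then $\alpha=0$.
\end{lem}

\begin{proof}
It suffices to prove $\alpha(\cdot,\om^i)=0$ for $i\leq J_0$. Indeed, Lemma \ref{slide} then applies to $\alpha$, and its exceptional value vanishes too.

Fix a primitive $y$ with $|y|\equiv\ve\pmod2$. Put $\kappa=(\ve+|y|)/2$, $N=\lambda(y)+\kappa$, $J=J(y)$, and
$$f(i)=\alpha(\om^{N-i}y,\om^i),\qquad g(j)=\alpha(\om^{N-j},\om^jy).$$
We must show $f=0$. We have $f(i)=0$ for $i<\kappa$, so we may assume $\kappa\leq J_0$. Then $M-|y|\geq\ve\geq2$, so $J\geq1$. The hypothesis gives
\begin{equation}\label{hex}
f(i)+f(k)+g(j)=0\quad\text{for }i+j+k=N,\ \ 0\leq i,k\leq J_0,\ \ 0\leq j\leq J.
\end{equation}
Put $i_-=\max(0,N-J_0-J)$ and $i_+=\min(J_0,N)$. By \eqref{room}, $i_-\leq\kappa$.

We claim that $f$ is affine on $[i_-,i_+]$. Subtracting two instances of \eqref{hex} gives $f(i+1)-f(i)=f(k+1)-f(k)$ for $i,k\in[i_-,i_+-1]$ with $i+k\in[N-1-J,N-1]$. The last interval contains $s=i_-+i_+-1$. As $J\geq1$, it also contains one of $s\pm1$. The reflections $i\mapsto s-i$ and $i\mapsto s\pm1-i$ connect all integers of $[i_-,i_+-1]$, which proves the claim.

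\emph{The case $y=1$.} Here $g=f$ and $N=m+\kappa\leq3J_0$. So \eqref{hex} has at least one instance, and $f$ is a multiple of $3i-N$ on $[i_-,i_+]$. If $2J_0>m$, then $i_-<\kappa$ and $3i_-<N$, so $f(i_-)=0$ forces $f=0$. If $2J_0=m$, then $M=m+1$, $\ve=m$ and $i_-=i_+=N/3$, so again $f=0$.

\emph{The case $|y|>0$.} Here $\kappa\geq2$. If $J_0+J\geq\lambda(y)+2$, then $[i_-,i_+]$ contains the two zeros $\kappa-2$ and $\kappa-1$, and $f=0$.

Otherwise \eqref{room} gives $M=m+1$ and $|y|\leq2$, and we have $m-1+|y|\leq2\kappa\leq m+1$. If $|y|=2$, then $M=2\kappa$ is even, so \eqref{room} is strict, contrary to our assumption. Thus $|y|=1$, $\kappa=J_0$, $m\geq3$, and only $f(\kappa)$ remains. By \eqref{hex},
$$2f(\kappa)=-\alpha(\om^{2\kappa},\om^{m-1-\kappa}y),$$
which is zero if $2\kappa=m+1$. If $2\kappa=m$, take $t=yy'$ with $\om^{m-1}t=w$, and note that $ty=0$. Apply the hypothesis to the triples
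$$(t\om^{\kappa-2},\om^\kappa,\om^\kappa y),\qquad(\om^{\kappa-1},t\om^{\kappa-1},\om^\kappa y),\qquad(\om^\kappa,t\om^{\kappa-1},\om^{\kappa-1}y).$$
We obtain successively $\alpha(t\om^{m-2},\om^\kappa y)=0$, $\alpha(\om^{m-1}y,t\om^{\kappa-1})=0$ and $\alpha(w,\om^{\kappa-1}y)=0$. Hence $f(\kappa)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lead}]
Renumber the points so that the value is $c_{12}(z;a_3,\dots,a_n)$, with $a_3,a_4$ of codegrees $e_1,e_2$. We may assume $z=\om^jy$ with $y$ primitive. Put $e=e_2$, $M=2m-1-e$ and $U=A^{\leq M}$. Thus $U$ is spanned by the elements of codegree greater than $e$. From $2e\leq p$ we get $M\geq m$.

\smallskip
\emph{Case 1: $e_1=e$.} Suppose that $z=uv$ with $u,v\in U$ homogeneous, and apply \eqref{coc} to $(u,v,a_3,\dots,a_n)$. The products $a_ka_l$ are zero. In a term with edge $\{1,k\}$ or $\{2,k\}$, $k\geq3$, the vertex argument $a_k$ is replaced by one of codegree greater than $e_1$. Such a term has greater height and vanishes. So our value is zero, a contradiction.

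Therefore $z$ has no such factorization. By \eqref{room}, $M=m$ is odd and $z=\om^m$. Also $A^m=0$, since otherwise $z$ is a product of two elements of $A^m$. Then $A$ has no odd part, $e=m-1$, $p=2m-2$, and we can take $a_5=\dots=a_n=w$. If $V=A^{m+1}$ has dimension one, we are in case (ii).

Suppose that $\dim V\geq2$, so $m\geq3$. For $i,j\leq4$ let $\ell_{ij}$ be the bilinear form $c_{ij}(w;\cdot,\cdot,w,\dots,w)$ on $V$. Applying \eqref{coc} to $(u,v_2,v_3,v_4,w,\dots,w)$ for all $u\in A^{m-1}=V^*$ gives
$$\ell_{12}(v_3,v_4)v_2+\ell_{13}(v_2,v_4)v_3+\ell_{14}(v_2,v_3)v_4=0.$$
The analogous identities hold with $u$ in any of the first four places. Taking $v_3=v_4$ independent of $v_2$ shows that $\ell_{12}$, and likewise every $\ell_{ij}$, is alternating. Taking $v_2=v_3$ then gives $\ell_{12}=-\ell_{13}$. In the same way $\ell_{12}=-\ell_{23}$ and $\ell_{13}=-\ell_{23}$. Hence $\ell_{12}=0$, a contradiction.

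\smallskip
\emph{Case 2: $e_1>e$.} Freeze $a_4,\dots,a_n$ in $c_{23},c_{13},c_{12}$. This gives bilinear forms $\varphi_1,\varphi_2,\varphi_3$ on $A\times U$, with $\varphi_3(z,a_3)\neq0$. They are supported in total degree $2m+\ve$, where
$$\ve=2m-p+\sigma\geq e+1=2m-M.$$
Apply \eqref{coc} to $(u_1,u_2,u_3,a_4,\dots,a_n)$ with $u_i\in U$. A term with edge $\{i,k\}$, $i\leq3<k$, has two of the $u$'s as vertex arguments. In its sum $\sigma$ the codegree of $a_k$ is replaced by a larger number, so the term vanishes. Thus
\begin{equation}\label{three}
\varphi_3(u_1u_2,u_3)\pm\varphi_2(u_1u_3,u_2)\pm\varphi_1(u_2u_3,u_1)=0\qquad\text{on }U.
\end{equation}
Summing over cyclic permutations, we see that $\varphi_1+\varphi_2+\varphi_3$ satisfies the identity of Lemma \ref{typea}. Exchanging two variables and subtracting, we see that each $\varphi_i-\varphi_j$ satisfies the identity of Lemma \ref{typeb}.

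If $\ve=1$, we are in case (i). If $\ve\geq2$ and $M\geq m+1$, the two lemmas show that $A=\Q[\om]/(\om^{m+1})$, $m$ is even, $e=m-2$, $\ve=m$ and $e_1=m$. Since $p$ is even and $\sigma\geq e$, the equation $\ve=m$ gives $p=2m-2$ and $\sigma=e$. This is case (ii).

It remains to exclude $\ve\geq2$, $M=m$. Then $e=m-1$, $e_1=m$, $p=2m-1$ and $m=\ve\geq2$, and we can take $z=a_5=\dots=a_n=w$. With $\ell_i=\varphi_i(w,\cdot)$, identity \eqref{three} on $A^m$ reads
$$\langle u_1,u_2\rangle\ell_3(u_3)\pm\langle u_1,u_3\rangle\ell_2(u_2)\pm\langle u_2,u_3\rangle\ell_1(u_1)=0.$$
Taking $u_3=a_3$ shows that the intersection form has rank $\beta_m\leq2$. Moreover, let $u\in A^{m-1}$ satisfy $ua_3=0$, and let $v,v'\in A^{m+1}$. Then \eqref{coc} applied to $(u,v,a_3,v',w,\dots,w)$ gives
\begin{equation}\label{mid}
\langle u,v\rangle\,c_{12}(w;a_3,v',w,\dots,w)\pm\langle u,v'\rangle\,c_{14}(w;v,a_3,w,\dots,w)=0.
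\end{equation}

Let $m$ be even. A difference $\ell=\ell_i-\ell_j$ satisfies $\ell(u_3)u_2=\ell(u_2)u_3$. If $\beta_m=2$, this gives $\ell_1=\ell_2=\ell_3$. Then $3\langle u,u\rangle\ell_3(u)=0$ on $A^m$, so $\ell_3=0$, which is false. Hence $\beta_m=\beta_2=1$. It follows that $\beta_1=0$, since otherwise $A^2$ contains a nonzero class $yy'$ of square zero. So $ua_3=0$ for every $u\in A^{m-1}$. The number $\beta_{m-1}$ is even and nonzero, so we can choose $u,v$ with $\langle u,a_4\rangle=0$ and $\langle u,v\rangle=1$. Now \eqref{mid} with $v'=a_4$ says that our value is zero, a contradiction.

Let $m$ be odd. There is $u\neq0$ in $A^{m-1}$ with $ua_3=0$. If $\beta_1=0$, any $u$ will do. Otherwise $A^1$ has a basis $y,y'$ and $A^m=\om^{(m-1)/2}A^1$, and we take $u=\om^{(m-3)/2}yy'$. For $i,j\in\{1,2,4\}$ let $\ell_{ij}(v)$ be the value of $c_{ij}$ with $a_3$ in place $3$, with $v$ in the remaining place among $1,2,4$, and with all other arguments $w$. Setting $v=v'$ in \eqref{mid} gives $\langle u,v\rangle(\ell_{12}+\ell_{14})(v)=0$ for all $v$, so $\ell_{12}=-\ell_{14}$. Likewise $\ell_{12}=-\ell_{24}$ and $\ell_{14}=-\ell_{24}$. Hence $\ell_{12}=0$, again a contradiction.
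\end{proof}

We now describe the cocycles in the two surviving cases. Note that there are no nonzero coboundaries when $p<2m$. The first claim of the next lemma is a classical argument of Blanchard \cite{Bl}.

\begin{lem}\label{blanchard}
A derivation of degree $-1$ vanishing on $A^1$ is zero. If $\Der^{-1}(A)\neq0$, then $\chi(X)=0$.
\end{lem}

\begin{proof}
If $D(A^1)=0$, then $0=D(\om^my)=m\om^{m-1}D(\om)y$ for all $y\in A^1$, so $D\om=0$. For primitive $y$ it follows that $\om^{\lambda(y)+1}Dy=0$, so $Dy=0$ by hard Lefschetz. If $D\neq0$, choose $a\in A^1$ with $Da=1$. Then $D$ is a contracting homotopy for the differential $b\mapsto ab$ on $A$.
\end{proof}

By Section \ref{sec3}, the cocycles in $E^{2m-1,1}(3)$ are $\mc{S}_3$-invariant. So they are the elements
$$\zeta(L)=G_{12}L^{(13)}+G_{13}L^{(12)}+G_{23}L^{(21)},\qquad L\in\Lambda.$$
Here $L^{(ij)}$ is $L$ placed on the factors $i,j$, and $\Lambda\subset(A\otimes A)^{2m-1}$ consists of the tensors dual to the forms $b\otimes a\mapsto\pm\langle b,Da\rangle$, $D\in\Der^{-1}(A)$. The flip acts on $\Lambda$ by $-1$. By Lemma \ref{blanchard}, $L$ is determined by its component in $1\otimes A^{2m-1}$.

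If $A=\Q[\om]/(\om^{m+1})$, let $h_T$ be the sum of all monomials of degree $m-1$ in the variables $\om^{(i)}$, $i\in T$. For $\gamma=\sum\gamma_{ij}G_{ij}\in\mc{A}^1(4)$ put
$$\xi(\gamma)=\sum_{i<j}\gamma_{ij}G_{ij}h_{\{i,k,l\}},\qquad\{i,j,k,l\}=\{1,2,3,4\}.$$
The exponents of a monomial of degree $2m-1$ in four variables satisfy exactly one of $b_1+b_2\geq m$ and $b_3+b_4\geq m$. Hence $d(G_{12}h_{\{1,3,4\}}+G_{34}h_{\{1,2,3\}})$ is a fixed multiple of the sum of all these monomials. By Example \ref{W}, $\xi(\gamma)$ is a cocycle for $\gamma\in W_4$.

\begin{prop}\label{line}
a) Every cocycle in $E^{2m-1,1}(n)$ is a sum of cocycles $\zeta(L)$, $L\in\Lambda$, placed on triples of points.

b) If $A=\Q[\om]/(\om^{m+1})$ and $m\geq3$, every cocycle in $E^{2m-2,1}(n)$ is a sum of cocycles $\xi(\gamma)$, $\gamma\in W_4$, placed on quadruples of points.
\end{prop}

\begin{proof}
For $n\leq3$ this follows from Section \ref{sec3}, since $\Q[\om]/(\om^{m+1})$ has no nonzero derivation of degree $-2$. Let $n\geq4$ and let $c$ be a cocycle.

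a) By Proposition \ref{lead}, all values with $\sigma>0$ vanish. Fix a triple $R$ and put $w$ in all places outside $R$. As in Case 2 above, we get forms $\varphi_1,\varphi_2,\varphi_3$ of total degree $2m+1$ which satisfy \eqref{three} on $U=A^{<2m}$.

Let $\psi=\varphi_i-\varphi_j$. For $z\in U$ we have $\psi(z,a)=\pm\psi(za,1)=0$. For $a\in A^1$ and $au=w$ we have $\psi(w,a)=\pm\psi(a^2,u)=0$. So the three forms are equal to one form $\varphi$. Extend it to $A\times A$ by $\varphi(a,w)=-\varphi(w,a)$. The only triples of total degree $2m+1$ not contained in $U$ are, up to order and scalars, $(1,w,a)$, and \eqref{three} holds for them. Thus $\varphi$ defines a cocycle $\zeta_R\in E(R)$.

The cocycle $c-\sum\zeta_R$ has no nonzero value with $\sigma=0<e_1$. It is zero by Proposition \ref{lead}.

b) Put $s=\lfloor\frac{m-1}2\rfloor\geq1$. All values with $\sigma>2s$ vanish. Fix a quadruple, say $\{1,2,3,4\}$. Let $F_{ij}(b_k,b_l)$ be the value of $c_{ij}$ with edge argument $\om^{b_k+b_l+1}$, with $\om^{m-b_k},\om^{m-b_l}$ in the other two places of the quadruple, and with $w$ elsewhere. It is zero if $b_k+b_l\geq m$. If $s\leq b_i\leq m$ and $\sum b_i=2m-1$, then \eqref{coc} gives
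$$\sum_{i<j\leq4}F_{ij}(b_k,b_l)=0,$$
because the remaining terms have $\sigma\geq4s$.

Take $b=(s+1,s,s,s)$ for $m$ odd and $b=(s+3,s,s,s)$ for $m$ even, and permute the entries. We find that the numbers $F_{ij}(s,s)$ satisfy the equations of $W_4$. After subtracting a suitable $\xi(\gamma)$ on each quadruple, we may assume that all $F_{ij}(s,s)$ vanish. For $m$ odd, Proposition \ref{lead} now gives $c=0$.

For $m$ even, $b=(s+2,s,s,s+1)$ gives $F_{12}(s,s+1)=-F_{13}(s,s+1)$. Permuting the first three places shows that $F_{12},F_{13},F_{23}$ are pairwise opposite at $(s,s+1)$, so they vanish there. This holds for every numbering, and Proposition \ref{lead} again gives $c=0$.
\end{proof}

\section{Proofs of Theorem \ref{thmA} and Theorem \ref{thmB}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thmA}]
a) By Lemma \ref{res} it is enough to treat $q=1$. As $E(n)\subset E(n+1)$, we may assume $n\geq4$. Now apply Propositions \ref{lead} and \ref{line} a).

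b) In the first case, write $\eta\in\mc{A}^q(q+3)$ as $\sum\eta_\pi$, where $\pi$ runs over the partitions with three blocks. Put $\xi(\eta)=\sum\eta_\pi h_\pi$, using one variable for each block. The map $\xi$ is injective and equivariant, and it commutes with residues. By Example \ref{W} and Lemma \ref{res}, it sends $W_{q+3}$ to cocycles in $E^{2m-2,q}(q+3)$. In the second case Theorem \ref{thmC} provides nonzero cocycles in $E^{2m-1,q}(q+2)$. In both cases the classes stay nonzero for larger $n$, because $p<2m$.

In the third case the Euler derivation $a\mapsto|a|a$ and Theorem \ref{thmC} give $H^{2m,q}(q+2)\neq0$. By Lemma \ref{res} b), the kernel of $H^{2m,q}(n)\to H^{2m,q}(n+1)$ comes from $H^{0,q}(n)^{\oplus n}$, which is zero by a).
\end{proof}

Corollary \ref{cor} follows. The image of $H^*(X^n)$ is $H^{*,0}(n)$, the first class with $q\geq1$ has degree $p(X)+2m-1$, and below this degree $d$ is injective on $E^{*,1}(n)$.

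\begin{proof}[Proof of Theorem \ref{thmB}]
Put $(p,r)=(2m-1,3)$ in part a) and $(p,r)=(2m-2,4)$ in part b). For a set $T$ of $r-1$ blocks of a partition $\pi$, define $\Lambda_T\subset A^{\otimes\pi}$ as $\Lambda$ placed on $T$ if $r=3$, and as $\Q h_T$ if $r=4$.

For $B\in T$, the \emph{key part at $B$} of an element of $\Lambda_T$ is its component with mark $1$ on $B$ and marks of positive degree on the other blocks of $T$. It determines the element, by Lemma \ref{blanchard} for $r=3$ and because $m\geq3$ for $r=4$. In particular, for fixed $B$ the sum of the spaces $\Lambda_T$, $T\ni B$, is direct.

\smallskip
\emph{Step 1.} Take a cocycle in $E^{p,2}$, two disjoint pairs $ij$ and $st$, and a set $Z$ of $r-2$ further indices. Let $C(ij,st;Z)$ be the part of the coefficient of $G_{ij}G_{st}$ whose marks have positive degree exactly on $Z$. We claim that it is zero.

Apply Proposition \ref{line} to the residues along $st$ and along $ij$. For $r=3$, we find that $C(ij,st;k)\in A^{2m-1}$ is symmetric in $i,j,k$ and in $s,t,k$. For $r=4$, $C(ij,st;kl)$ is a scalar times the key part of $h$, and this scalar is unchanged when the pair $kl$ is exchanged with $ij$ or with $st$. In both cases $C$ is therefore symmetric under the exchange of $ij$ and $st$. It is also antisymmetric, since the $G$'s anticommute. This proves the claim.

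\smallskip
\emph{Step 2.} Let $c=\sum c_\pi$ be a cocycle in $E^{p,q}(n)$, decomposed as in \eqref{basis}. The component $c_\pi$ is determined by the elements $\Res_\tau c\in A^{\otimes\pi}$, where $\tau$ ends with $\pi$.

Let $B$ be a block with more than one element. Contractions in different blocks anticommute, so we may assume that the last one takes place in $B$. Apply Proposition \ref{line} just before this contraction. It shows that
$$c_\pi=\sum_{T\ni B}c_{\pi,T},\qquad c_{\pi,T}\in\mc{A}_\pi\otimes\Lambda_T.$$
If $B'$ is another block with more than one element, we may assume that the last two contractions take place in $B$ and $B'$. By Step 1, the key part of $c_{\pi,T}$ at $B$ vanishes when $B'\notin T$.

So only those $T$ occur which contain all blocks with more than one element. The union $S$ of the blocks of such a $T$ has $q+r-1$ elements. Collecting terms, we get $c=\sum_Sc_S$ with $c_S\in E(S)$.

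\smallskip
\emph{Step 3.} Each $c_S$ is a cocycle. Indeed, let $\tau$ be a sequence of $q-1$ contractions in $S$, and let $R$ be the image of $S$, a set with $r$ elements. By Proposition \ref{line}, $\Res_\tau c$ is a sum of cocycles, one on each $r$-element set. The spaces $G_{ij}\Lambda_T$ with $\{i,j\}\in T$ are independent. For $S'\neq S$, the element $\Res_\tau c_{S'}$ is either zero or belongs to the spaces of an $r$-element set different from $R$. Hence $\Res_\tau c_S$ is the summand belonging to $R$, which is a cocycle. Now use Lemma \ref{res}.

\smallskip
By Step 2 applied to $S$, every cocycle in $E^{p,q}(S)$ lies in $\bigoplus_\pi\mc{A}_\pi\otimes\Lambda_\pi$. So the spaces of cocycles for different $S$ are independent, and
$$H^{p,q}(n)=\bigoplus_{|S|=q+r-1}H^{p,q}(S).$$
Part a) now follows from Theorem \ref{thmC}. In part b), every cocycle on $S$ has the form $\xi(\eta)$. By Proposition \ref{line} b), all $(q-1)$-fold residues of $\eta$ lie in $W_4$, so $\eta\in W_{q+3}$. The converse was shown in the previous proof.
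\end{proof}

\begin{rem}
Poincar\'e duality alone is not enough for Theorem \ref{thmA}. Take the algebra $H^*(S^2\times S^{2m-2})$, $m\geq3$, with generator $x$ in degree two. For $\gamma\in W_4$, the element $\sum\gamma_{ij}G_{ij}(x^{(i)}x^{(k)}+x^{(i)}x^{(l)}+x^{(k)}x^{(l)})$ is a cocycle with $p=4$.
\end{rem}

\section{An acyclic ideal of the Kri\v{z} model}\label{sec6}

Take the marks from a homogeneous basis of $A$ containing $w$. For a monomial, let $S$ be the set of vertices of its trees marked by $w$.

\begin{proof}[Proof of Theorem \ref{thmD}]
a) Since $w$ annihilates all classes of positive degree, $\mc{I}(n)$ is the span of the monomials with $|S|\geq2$. It is invariant, and it is stable under $d$ because $d(w^{(i)}G_{ij})=w^{(i)}w^{(j)}$. The subcomplex of \cite{AAB} is spanned by those of these monomials which have all their edges in $S$.

Filter $\mc{I}(n)$ by the number $\nu$, the sum of $|S|$ and the number of trees not marked by $w$. The differential cuts one edge. Cutting a tree marked by $w$ gives two trees marked by $w$ and preserves $\nu$. Cutting any other tree gives two trees of which at most one is marked by $w$, so $\nu$ increases.

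The associated graded complex is thus a direct sum of shifted copies of the right side of the trapezoid of $E(S)$, with $|S|\geq2$. These are acyclic by \cite[Proposition 1.4]{AAB}.

b) In $E(n)/\mc{I}(n)$ at most one of the $k$ trees of a monomial is marked by $w$. The other marks have degree at most $2m-\rho$.

c) Let $0\neq a\in A^1$. The product $\prod_{i=2}^k(a^{(i)}-a^{(1)})$ is nonzero, has degree $k-1$, and restricts to zero on every diagonal. Pairing with it kills all coboundaries, so $H^{p_k,0}(k)\neq0$. Next let $0\neq c\in H^{p_k,n-k}(n)$. By b), $c$ is annihilated by all coefficients of positive degree. Hence $(c,-c,0,\dots,0)\in\ker\delta$, and Lemma \ref{res} gives $H^{p_k,n+1-k}(n+1)\neq0$.

For arbitrary $X$, put $h_k(n)=\dim H^{*,n-k}(n)$. For $n\geq2$ we have $h_1(n)=0$ and, by Lemma \ref{res},
$$h_k(n+1)\leq(n-1)h_k(n)+\dim A\cdot h_{k-1}(n).$$
By induction on $k$, $h_k(n)=O((n-2)!\,(\log n)^{k-2})$.

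The differential preserves $2m(n-q)-p$. Put $Q=P(t)-1=\beta_\rho t^\rho+\cdots$. From \eqref{basis} and Poincar\'e duality,
\begin{align*}
\sum_{p,q}(-1)^q\dim H^{p,q}(n)\,t^{2m(n-q)-p}&=\prod_{j=0}^{n-1}(P(t)-j)\\
&=\pm(n-2)!\,Q(1+Q)\prod_{j=1}^{n-2}\Big(1-\frac Qj\Big).
\end{align*}
The absolute value of the coefficient of $t^{\rho(k-1)}$ on the right is asymptotic to $\beta_\rho^{k-1}(n-2)!\,(\log n)^{k-2}/(k-2)!$. By b), only the lines with $n-q\leq k$ contribute to this coefficient on the left. Those with $n-q<k$ have smaller order of growth, and the remaining term is $\pm\dim H^{p_k,n-k}(n)$.
\end{proof}

The quotient $E(n)/\mc{I}(n)$ is a smaller model which is both equivariant and multiplicative. Its character is obtained from \cite[Theorem 3.15]{AAB} by keeping the types in which $w$ is absent or marks a single isolated vertex.

\begin{example}\label{char}
For $\CP^1$, the quotient model and Theorem \ref{thmC} give the exact sequence
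$$0\to\mc{A}^{n-1}(n)\to\Ind_{\mc{S}_{n-1}}^{\mc{S}_n}\mc{A}^{n-2}(n-1)\to W_n\to0.$$
Let $\theta_r$ be a faithful character of the group $C_r$ generated by an $r$-cycle. The theorem of Stanley and Lehrer--Solomon, quoted in \cite[Section 3]{AAB}, says that $\mc{A}^{r-1}(r)$ has character $\mathrm{sgn}\cdot\Ind_{C_r}^{\mc{S}_r}\theta_r$. We recover the known formula
$$\chi_{W_n}=\mathrm{sgn}\cdot\big(\Ind_{C_{n-1}}^{\mc{S}_n}\theta_{n-1}-\Ind_{C_n}^{\mc{S}_n}\theta_n\big).$$
\end{example}

\section{An example: curves of positive genus}

We need an algebraic form of the usual transfer argument for the fibration $F(X,n+1)\to F(X,n)$.

\begin{lem}\label{transfer}
If $\chi(X)\neq n$, then $H^{p,q}(n)\to H^{p,q}(n+1)$ is injective.
\end{lem}

\begin{proof}
If $c$ is in the kernel, then $c\otimes1=\sum\Delta_{i,n+1}c_i$ in $H^{*,*}(n)\otimes A$. Applying the augmentation of $A$ gives $c=\sum w^{(i)}c_i$. Applying the map $a^{(n+1)}\mapsto a^{(j)}$ gives $c=\chi(X)w^{(j)}c_j$, since the classes $\Delta_{ij}$ vanish in cohomology. Summing over $j$, we get $nc=\chi(X)c$.
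\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
For $g=1$, $A$ is an exterior algebra on two generators, so $p(X)=1$. For $g\geq2$, Lemma \ref{blanchard} gives $p(X)=2$. In both cases $p_k=k+1$. The vanishing follows from Theorems \ref{thmA} a) and \ref{thmD} b), and from $H^{*,n-1}(n)=0$ for $n\geq2$.

By Theorem \ref{thmD} c), $H^{k+1,q}(k+q)\neq0$ for $k\geq2$ and $q\geq0$. As $\chi(X)\leq0$, Lemma \ref{transfer} gives $H^{p,q}(n)\neq0$ for $3\leq p\leq n-q+1$. The remaining components, with $p\leq2$, are obtained in the same way. They come from $H^*(X)$ if $q=0$, and from Theorem \ref{thmC} on $q+2$ points if $q\geq1$.
\end{proof}

For a curve of genus $g\geq1$ we have $\Der^0(A)=\mathfrak{gsp}_{2g}$ and $\Der^1(A)=\operatorname{Hom}(A^1,A^2)$. So for $n\geq3$ the top side contains
$$H^{2,n-2}(n)\cong(2g^2+g+1)W_n,\qquad H^{3,n-2}(n)\cong2g\,W_n.$$
For an elliptic curve, Theorem \ref{thmB} gives the whole left side:
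$$\dim H^{1,q}(n)=2\,q!\binom n{q+2}\qquad(q\geq1).$$

\end{document}
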